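\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcounter{rrule}
\renewcommand{\therrule}{R\arabic{rrule}}
\newenvironment{rrule}{\refstepcounter{rrule}\par\smallskip\noindent
\textbf{(\therrule)}\quad}{\par}

\newcounter{brule}
\renewcommand{\thebrule}{B\arabic{brule}}
\newenvironment{brule}{\refstepcounter{brule}\par\smallskip\noindent
\textbf{(\thebrule)}\quad}{\par}

\begin{document}

\title{Simpler parameterized algorithm for \textsc{$3$-Hitting Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{$3$-Hitting Set} problem asks whether $k$ vertices suffice to meet
all hyperedges of a given hypergraph whose hyperedges have at most three vertices.
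Tsur solved this problem in $O^*(2.0409^k)$ time, using a long case analysis and
weights computed by convex programming.
We give a short, self-contained proof of the same bound that can be checked by hand.
\end{abstract}

\section{Introduction}

A \emph{hitting set} of a hypergraph is a set of vertices that meets every hyperedge.
An instance of \textsc{$3$-Hitting Set} consists of a hypergraph $G$ with at most
three vertices in each hyperedge and an integer $k$.
The question is whether $G$ has a hitting set of size at most $k$.

Trying the three vertices of a hyperedge solves the problem in $O^*(3^k)$ time,
where $O^*$ hides factors polynomial in the input size.
The base of the exponent was lowered to $2.270$ by Niedermeier and Rossmanith~\cite{NR},
to $2.179$ by Fernau~\cite{Fernau}, to $2.0755$ by Wahlstr\"om~\cite{Wahlstrom},
and to $2.0409$ by Tsur~\cite{Tsur}.
Tsur's analysis uses four weight functions, each with 36 values found by a convex program.
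For some rules it also has to determine which rules are applied further down the
recursion, and this leads to many cases.

Kundu et al.~\cite{Kundu} recently showed that a subexponential algorithm for
\textsc{$3$-SAT} yields an $O^*(2^{o(k)})$-time algorithm for \textsc{$3$-Hitting Set}.
Such algorithms for \textsc{$3$-SAT} have been announced by OpenAI and by Anthropic
(see~\cite{Kundu} for references).
That route gives an asymptotically better bound, but it needs both the satisfiability
algorithm and a sparsification theorem.

Here we give an elementary proof of Tsur's bound that relies on no earlier result.
The algorithm is deterministic, uses polynomial space, and runs in
$O^*((100/49)^k)$ time, where $100/49<2.0409$.
Its analysis uses one sequence of nine weights, and each rule is analyzed only from
the instances that it creates.

Most of the rules come from earlier work.
Rewarding hyperedges of size~2 in the analysis goes back to~\cite{NR,Fernau,Wahlstrom}.
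The two reduction rules, the branching on a vertex of degree~2, and the use of
connectivity for hypergraphs of degree~3 are taken from~\cite{Wahlstrom,Tsur}.
The rule for a 4-cycle is Tsur's, and so are the choice of the vertex in
Rule~(\ref{rule:deg2}) and the idea of the count in Lemma~\ref{lem:deg2}.
Rule~(\ref{rule:pair}) is the sunflower branching of Impagliazzo, Paturi, and
Zane~\cite{IPZ}, and it replaces a related rule of~\cite{Tsur}.

The simplification comes from two changes in the measure.
First, we count the hyperedges of size~2 only within a subgraph of maximum degree at
most~3. Putting a vertex in the solution then loses at most three of them, however large
its degree is, so the same weights serve for all degrees.
Second, we give a slightly larger weight to hypergraphs in which all hyperedges have
size~3 and all degrees are 3 or~4.
The extra weight pays for branching on a vertex of degree~4, which is the longest
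case in~\cite{Tsur}.
We can afford it because putting a vertex in the solution leads to such a hypergraph
only if no neighbor of that vertex is left with degree 1 or~2.

\section{Preliminaries}

We identify a hypergraph $G$ with its set of hyperedges, so every vertex lies in
some hyperedge.
An \emph{$s$-hyperedge} is a hyperedge with $s$ vertices.
For a vertex $v$, we write $d(v)$ for its \emph{degree}, the number of hyperedges
containing it, and $d_2(v)$ for the number of 2-hyperedges containing it.
The largest values of $d(v)$ and $d_2(v)$ are $d(G)$ and $d_2(G)$.
The other vertices of the hyperedges containing $v$ are its \emph{neighbors},
and they form the set $N(v)$.
The graph formed by the 2-hyperedges is denoted by $G^2$.

A vertex $x$ is \emph{dominated} if some other vertex lies in all hyperedges containing $x$.
A vertex $x$ of degree~2 is \emph{closed} if some hyperedge that does not contain $x$
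has at least two vertices in $N(x)$.

The algorithm changes an instance $(G,k)$ mainly by two operations.
\begin{itemize}
\item To \emph{take} $v$, delete the hyperedges containing $v$ and decrease $k$ by~1.
\item To \emph{discard} $v$, first take every $u$ such that $\{u,v\}\in G$.
Then remove $v$ from the remaining hyperedges.
This has no effect if $v$ is no longer a vertex.
\end{itemize}
After either operation, a hitting set of the new hypergraph together with the taken
vertices is a hitting set of $G$.
Conversely, let $S$ be a hitting set of $G$, and suppose that we take a vertex of $S$
or discard a vertex outside $S$.
Then all taken vertices belong to $S$, and the rest of $S$ hits the new hypergraph.

An input with an empty hyperedge is a no-instance, and the vertex of a 1-hyperedge
can be taken at the start.
We therefore assume that all hyperedges have size 2 or~3.
Both operations preserve this property.

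A rule has one or more \emph{branches}.
Each branch modifies its own copy of the instance and makes a recursive call, and the
rule answers \textsc{True} if one of these calls does.
To \emph{branch on $x$} is to take $x$ in one branch and discard $x$ in another.
A rule is \emph{safe} if its answer is correct whenever the answers of its calls are.

\section{The algorithm}

On an instance $(G,k)$, the answer is \textsc{False} when $k<0$, and it is
\textsc{True} when $k\ge0$ and $G$ is empty.
In all other cases the following rules are tried in order, and the first one that
applies is used.

\begin{rrule}\label{rule:superset}
If a 3-hyperedge contains a 2-hyperedge, delete the 3-hyperedge.
\end{rrule}

\begin{rrule}\label{rule:dom}
If a vertex is dominated, discard it.
\end{rrule}

\begin{brule}\label{rule:cycle}
If $G^2$ is a cycle $v_1v_2v_3v_4$, take $v_1,v_3$ in one branch and $v_2,v_4$ in another.
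\end{brule}

\begin{brule}\label{rule:low}
If $d_2(G)\le2$ and there is a hyperedge $\{x,y\}$ with $d(x)=2$, discard $x$ in one
branch and discard $y$ in another.
\end{brule}

\begin{brule}\label{rule:edge}
If $G$ has a 2-hyperedge, choose a hyperedge $\{x,y\}$ with $d_2(x)=d_2(G)$ for which
$(d_2(y),d(y))$ is lexicographically smallest. Branch on $x$.
\end{brule}

\smallskip\noindent
The remaining rules are reached only when all hyperedges have size~3.

\begin{brule}\label{rule:pair}
If there are three hyperedges $\{x,y,z_i\}$, $i=1,2,3$, replace them by $\{x,y\}$ in
one branch and take $z_1,z_2,z_3$ in another.
\end{brule}

\begin{brule}\label{rule:deg2}
If $d(G)\le4$ and some vertex has degree~2, choose such a vertex $x$, closed if possible.
In one branch discard $x$.
In another, take $x$ and then discard the vertices of $N(x)$ one at a time.
\end{brule}

\begin{brule}\label{rule:high}
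If $d(G)\ge5$, branch on a vertex of maximum degree.
Otherwise, if a vertex of degree~4 has a neighbor of degree~3, branch on this vertex
of degree~4.
\end{brule}

\begin{brule}\label{rule:regular}
In each connected component $C$ of $G$ choose a vertex, and solve each of the instances
$(C,0),\dots,(C,k)$ by branching on it.
Answer \textsc{True} if and only if every $C$ has a least $k_C\le k$ for which
$(C,k_C)$ is a yes-instance, and $\sum_C k_C\le k$.
\end{brule}

\begin{claim}\label{clm:reduced}
Suppose that neither (\ref{rule:superset}) nor (\ref{rule:dom}) applies, and let $v$ be a vertex.
\begin{enumerate}[(a)]
\item The hyperedges containing $v$ have no other common vertex. In particular, $d(v)\ge2$.
\item Discarding $v$ creates $d(v)-d_2(v)$ distinct 2-hyperedges that are not in $G$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) says that $v$ is not dominated.
For (b), a 3-hyperedge $e$ containing $v$ contains no 2-hyperedge of $G$.
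So no vertex of $e$ is taken, and $e\setminus\{v\}$ is new.
\end{proof}

\begin{lemma}\label{lem:safe}
All rules are safe.
\end{lemma}
\begin{proof}
Branching on a vertex is safe, which covers (\ref{rule:edge}) and (\ref{rule:high}).
It also covers (\ref{rule:regular}), since the minimum size of a hitting set is
additive over components.
Rule~(\ref{rule:superset}) does not change the hitting sets.
For (\ref{rule:dom}), a dominated vertex in a hitting set can be replaced by a vertex
that lies in all its hyperedges.
For (\ref{rule:cycle}), a hitting set that misses $v_1$ or $v_3$ contains $v_2$ and $v_4$.
For (\ref{rule:pair}), a hitting set that misses $\{x,y\}$ contains $z_1,z_2,z_3$,
and a set that meets $\{x,y\}$ meets the three replaced hyperedges.

Finally, let $d(x)=2$. Suppose that a hitting set contains $x$ and a neighbor of $x$.
The neighbor hits one hyperedge containing $x$, so $x$ can be replaced by another
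vertex of the second one.
Hence some minimum hitting set either misses $x$, or contains $x$ and misses $N(x)$.
This proves that (\ref{rule:low}) and (\ref{rule:deg2}) are safe.
\end{proof}

\section{Analysis}

Call a hypergraph \emph{hard} if it has no 2-hyperedge and all its degrees are 3 or~4.
We begin by showing that the last rule is rarely used.

\begin{lemma}\label{lem:regular}
Rule~(\ref{rule:regular}) is applied only to hard hypergraphs, and at most twice on
any path from the root of the recursion tree.
\end{lemma}
\begin{proof}
When the rule is reached, $G$ has no 2-hyperedge.
By Claim~\ref{clm:reduced}(a) and the failure of (\ref{rule:deg2}) and (\ref{rule:high}),
all degrees are 3 or 4, and neighbors have equal degrees.
So $G$ is hard, and each component is 3-regular or 4-regular.

Suppose that a path enters a call made for a component $C$, and at a later application
of the rule it enters a call made for a component $C'$.
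No rule creates a 3-hyperedge, so $C'\subseteq C$.
Also $C'\ne C$, because the vertex chosen in $C$ has disappeared.
As $C$ is connected, some vertex of $C'$ lies in a hyperedge of $C\setminus C'$.
The common degree in $C'$ is therefore smaller than the common degree in $C$.
Only the degrees 3 and 4 are possible, so there is no third application.
\end{proof}

Let $q=0.49$, and define a non-increasing sequence $b_j$ by
\[
\begin{array}{c|ccccccccc}
j   & \le0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & \ge8\\ \hline
b_j & 1.04 & 0.845 & 0.724 & 0.632 & 0.55 & 0.49 & 0.45 & 0.42 & 0.405
\end{array}
\]
Let $p(G)$ be the largest number of edges in a subgraph of $G^2$ of maximum degree
at most~3. The algorithm never computes this number. The \emph{weight} of $G$ is
\[
w(G)=\begin{cases}
b_{p(G)} & \text{if $G$ has a 2-hyperedge,}\\
b_0      & \text{if $G$ is hard,}\\
1        & \text{otherwise.}
\end{cases}
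\]
We will repeatedly use three immediate consequences of these definitions.
\begin{itemize}
\item For every integer $j$, if $p(G)\ge j$ then $w(G)\le b_j$.
\item Taking a vertex decreases $p(G)$ by at most 3.
\item If $d_2(G)\le3$, then $p(G)$ is the number of 2-hyperedges.
\end{itemize}

A branch that takes $s$ vertices in total and ends with a hypergraph $G'$ has
\emph{cost} $q^s w(G')$. The cost of a rule is the sum of the costs of its branches.
We will show that every rule except (\ref{rule:regular}) costs at most $w(G)$.
The next lemma collects the inequalities that are needed for a range of values of $p(G)$.
Put $p^*=1,1,2$ for $p=2,3,4$, respectively, and $p^*=p-3$ for $p\ge5$.

\begin{lemma}\label{lem:table}
For every $p\ge2$, each of the expressions (i)--(v) in Table~\ref{tab:ineq} is at most $b_p$.
\end{lemma}
\begin{proof}
The table covers $p\le8$.
For $p\ge8$ the expressions are non-increasing in $p$, while $b_p$ is constant.
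\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llccccccc}
\toprule
 & $p$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\midrule
(i)   & $qb_{p-3}+q^3b_0$     & .632 & .632 & .537 & .478 & .433 & .392 & .363\\
(ii)  & $2q^2b_{p-4}$         & .500 & .500 & .500 & .406 & .348 & .304 & .265\\
(iii) & $qb_{p-1}+q^2b_{p-3}$ & .664 & .605 & .513 & .444 & .392 & .353 & .324\\
(iv)  & $qb_{p-2}+q^2b_{p^*}$ & .713 & .617 & .529 & .484 & .422 & .373 & .339\\
(v)   & $qb_{p-1}+qb_{p+1}$   & .724 & .625 & .550 & .490 & .446 & .419 & .405\\
\midrule
      & $b_p$                 & .724 & .632 & .550 & .490 & .450 & .420 & .405\\
\bottomrule
\end{tabular}
\caption{The expressions of Lemma~\ref{lem:table}, rounded up.\label{tab:ineq}}
\end{table}

From now on, $G$ is the hypergraph to which the rule under discussion is applied,
and $p=p(G)$.

\begin{lemma}\label{lem:reduction}
Rules~(\ref{rule:superset}) and~(\ref{rule:dom}) cost at most $w(G)$.
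\end{lemma}
\begin{proof}
Rule~(\ref{rule:superset}) leaves the nonempty graph $G^2$ unchanged, so it preserves
the weight.
Let $x$ be the vertex discarded by (\ref{rule:dom}). Since $x$ is dominated, $d_2(x)\le1$.
If $d_2(x)=0$, then no 2-hyperedge is lost and at least one is present afterwards,
so the cost is at most $b_{\max(p,1)}\le w(G)$.
If $d_2(x)=1$, then one vertex is taken and the cost is at most $qb_{p-3}$.
This is at most $b_p$, by (i) for $p\ge2$ and by $qb_0<b_1$ for $p=1$.
\end{proof}

\subsection{Analysis of Rules~(\ref{rule:cycle})--(\ref{rule:edge})}

For these rules $G$ has a 2-hyperedge, so $w(G)=b_p$.

\begin{lemma}\label{lem:low}
Rules~(\ref{rule:cycle}) and~(\ref{rule:low}) cost at most $b_p$.
\end{lemma}
\begin{proof}
For (\ref{rule:cycle}) we have $p=4$, and the cost is at most $2q^2b_0$, which is (ii).

For (\ref{rule:low}), let $\{u,v\}=\{x,y\}$ and consider the branch that discards $v$.
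If $d_2(v)=1$, the branch takes only $u$, and it creates a new 2-hyperedge by
Claim~\ref{clm:reduced}.
Adding one edge to a graph of maximum degree at most 2 keeps all degrees at most 3,
so the branch costs at most $qb_{p-d_2(u)+1}$.
If $d_2(v)=2$, the branch takes $u$ and one more vertex, so it costs at most
$q^2b_{p-d_2(u)-2}$.

If $d_2(x)=d_2(y)=1$, the total is at most $2qb_p<b_p$.
Otherwise $p\ge2$. The total is then at most (iii) if exactly one of $d_2(x),d_2(y)$
is 2, and at most (ii) if both are.
\end{proof}

\begin{lemma}\label{lem:edge}
Rule~(\ref{rule:edge}) costs at most $b_p$.
\end{lemma}
\begin{proof}
If $d_2(x)\ge3$, then $p\ge3$. Taking $x$ costs at most $qb_{p-3}$ and discarding $x$
costs at most $q^3b_0$. The sum is (i).
In the remaining cases $d_2(G)\le2$.
Since (\ref{rule:low}) does not apply, $x$ and $y$ have degree at least~3.

Suppose that $d_2(x)=2$. Taking $x$ costs at most $qb_{p-2}$.
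Discarding $x$ takes its two neighbors in $G^2$, which deletes $r\le\min(p,4)$ edges
of $G^2$, and it creates at least one new edge.
So this branch costs at most $q^2b_{p-r+1}$.
If $p=4$, then $r\le3$.
Indeed, $G^2$ is not a 4-cycle, so either $x$ lies on a triangle of $G^2$, or
some component of $G^2$ is a path with at least two edges.
In the latter case the choice of $\{x,y\}$ gives $d_2(y)=1$.
Thus $p-r+1\ge p^*$ for all $p$, and the total is at most (iv).

Suppose that $d_2(x)=1$, so that $G^2$ is a matching.
Discarding $x$ takes $y$, leaves a matching with $p-1$ edges, and creates at least two
new edges. The matching and two new edges form a graph of maximum degree at most 3,
so this branch costs at most $qb_{p+1}$.
If $p\ge2$, then taking $x$ costs $qb_{p-1}$, and the total is at most (v).

It remains to treat $p=1$, where the choice of $\{x,y\}$ gives $d(y)\le d(x)$.
If $d(x)\ge4$, then discarding $x$ creates at least three edges, and the total is at most
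\[ qb_0+qb_3=0.81928<b_1. \]
Otherwise $d(x)=d(y)=3$.
By (\ref{rule:superset}), the only hyperedge containing both $x$ and $y$ is $\{x,y\}$.
So $y$ has degree~2 after $x$ is taken, and the resulting hypergraph is not hard.
The total is at most
\[ q+qb_2=0.84476<b_1. \qedhere \]
\end{proof}

\subsection{Analysis of Rules~(\ref{rule:pair})--(\ref{rule:high})}

For these rules $G$ has no 2-hyperedge, so $w(G)\ge1$.

\begin{lemma}\label{lem:high}
Rules~(\ref{rule:pair}) and~(\ref{rule:high}) cost at most $w(G)$.
\end{lemma}
\begin{proof}
Rule~(\ref{rule:pair}) costs at most $b_1+q^3b_0<0.968$.

Let $x$ be the vertex on which (\ref{rule:high}) branches.
Since (\ref{rule:pair}) does not apply, discarding $x$ creates a graph with $d(x)$ edges
and maximum degree at most~2. This branch therefore costs $b_{d(x)}$.
If $d(x)\ge5$, the total is at most $qb_0+b_5=0.9996$.

Otherwise $d(G)=d(x)=4$, and $G$ is hard because (\ref{rule:deg2}) does not apply.
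Taking $x$ leaves its neighbor of degree~3 with degree 1 or~2, so the resulting
hypergraph is not hard.
The total is $q+b_4=1.04=w(G)$.
\end{proof}

\begin{lemma}\label{lem:deg2}
Rule~(\ref{rule:deg2}) costs at most $1$.
\end{lemma}
\begin{proof}
Discarding $x$ costs $b_2$.
Since $b_2+qb_4=0.9935$, it suffices to show that the other branch costs at most $qb_4$.
If it takes a vertex besides $x$, its cost is at most $q^2b_0<qb_4$.

Assume that it takes only $x$.
Then each hyperedge $e$ with $x\notin e$ survives as $e\setminus N(x)$, and this set has
at least two vertices.
So $x$ is not closed, and by the choice of $x$ no vertex is closed.
The 2-hyperedges at the end of the branch are the sets $e\setminus\{v\}$ with
$x\notin e$ and $v\in e\cap N(x)$. We call such a set a \emph{pair owned by $v$}.
By Claim~\ref{clm:reduced}(a), $|N(x)|=4$ and each $v\in N(x)$ owns $d(v)-1\ge1$ pairs.
Since (\ref{rule:pair}) does not apply, a pair has at most two owners.

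\emph{There are at least four pairs.}
Divide each pair equally among its owners.
An owner of degree at least 3 receives at least two halves.
An owner $v$ of degree 2 receives all of its pair $T$:
we have $T\subseteq N(v)$, so a second owner of $T$ would make $v$ closed.
Thus each of the four vertices of $N(x)$ receives at least~1.

\emph{No vertex lies in all pairs.}
If all vertices of $N(x)$ have degree at least 3, the pairs come from at least eight
hyperedges, and these have no common vertex because $d(G)\le4$.
Otherwise, let $v\in N(x)$ have degree~2, and let $\{x,v,v'\}$ be its hyperedge with $x$.
Let $T$ and $T'$ be pairs owned by $v$ and $v'$, respectively.
The hyperedge $T'\cup\{v'\}$ does not contain $v$, and $T\cup\{v'\}\subseteq N(v)$.
As $v$ is not closed, $T$ and $T'$ are disjoint.

Now select any pair, then for each of its two vertices a pair that misses it,
and then further pairs until four are selected.
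These four pairs have no common vertex, so they form a graph of maximum degree at most~3.
The branch therefore costs at most $qb_4$.
\end{proof}

\subsection{Analysis of the algorithm}

Let the input have $n$ vertices and parameter $k_0$.
We may assume that $0\le k_0<n$, since otherwise the answer is immediate.
Rule~(\ref{rule:regular}) then makes at most $M=2n^2$ calls.
For a call $(G,k)$ with $k\ge0$, let $L(G,k)$ be the number of leaves of its recursion
tree after the calls with negative parameter are removed.
Let $h(G,k)$ be the largest number of applications of (\ref{rule:regular}) on a path
from the root of its recursion tree.

\begin{lemma}\label{lem:leaves}
$L(G,k)\le 3M^{h(G,k)}\,w(G)\,q^{-k}$.
\end{lemma}
\begin{proof}
Write $h=h(G,k)$.
Every rule decreases the sum of the sizes of the hyperedges, and we use induction on
this sum. For a leaf the bound holds because $3w(G)\ge3b_8>1$.

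Suppose that a rule other than (\ref{rule:regular}) makes the calls $(G_i,k-s_i)$.
By induction and Lemmas~\ref{lem:reduction}--\ref{lem:deg2},
\[
L(G,k)\le 3M^{h}q^{-k}\sum_i q^{s_i}w(G_i)\le 3M^{h}\,w(G)\,q^{-k}.
\]
If (\ref{rule:regular}) is applied, then $w(G)=b_0$ by Lemma~\ref{lem:regular}.
Each of the at most $M$ calls has parameter at most $k$ and weight at most $b_0$,
so by induction it contributes at most $3M^{h-1}w(G)q^{-k}$ leaves.
\end{proof}

\begin{theorem}
\textsc{$3$-Hitting Set} can be solved deterministically in polynomial space and
$O^*((100/49)^k)$ time. In particular, it can be solved in $O^*(2.0409^k)$ time.
\end{theorem}
\begin{proof}
The algorithm is correct by Lemma~\ref{lem:safe}.
Lemmas~\ref{lem:regular} and~\ref{lem:leaves} give
$L(G,k)\le 3b_0M^2q^{-k}=O(n^4(100/49)^k)$ for the input $(G,k)$.
The depth of the recursion, the number of calls made by a rule, and the time needed to
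apply a rule are all polynomial. The time and space bounds follow.
\end{proof}

\end{document}
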